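# Form Factors of $B_c\to D^{(*)}$ Transitions beyond Heavy Quark Spin Symmetry and without Distribution Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ten $B_c\to D^{(*)}$ form factors, treating the $B_c$ in nonrelativistic QCD (NRQCD) and the $D^{(*)}$ in heavy quark effective theory (HQET). Away from zero recoil they factorize into decay constants and rational functions of the recoil, with no light-cone distribution amplitude (LCDA). We give these functions at leading order in $\alpha_s$, for any $m_c/m_b$, including the complete correction linear in $\bar\Lambda$ and in the light quark mass. The result determines the breaking of heavy quark spin symmetry, which is large. Combined with an expansion near zero recoil, it gives all seven $B_c\to D^*$ form factors and $F_T$ in terms of the lattice $B_c\to D$ form factors over the whole physical range. We estimate $\mathcal B(B_c^-\to\bar D^{*0}\ell^-\bar\nu_\ell)\approx0.7\times10^{-4}$, a little over half the value recently obtained with unbroken symmetry.

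## 1 Introduction

The decays $B_c^-\to\bar D^{(*)0}\ell^-\bar\nu_\ell$ give access to $|V_{ub}|$, and the rare modes $B_c^-\to D^{(*)-}_{(s)}\ell^+\ell^-$ probe flavor-changing neutral currents. Lattice form factors exist for the pseudoscalar final states [1], but we know of none for the vector ones. These have been estimated with sum rules [2], $k_T$ factorization (pQCD) [3] and quark models. A recent comparison of three quark models for $B_c\to D_s^*$ finds differences of up to a factor 4.5 at $q^2=0$ [4].

Dey and Nandi [5,6] anchored the vector channel to the lattice in two steps. At $q^2=0$ they use pQCD, with six fitted LCDA parameters and a 30% theory error. Near zero recoil they use the heavy quark spin symmetry (HQSS) relations of refs. [7,8], which involve two functions $\Sigma_{1,2}$. Both functions respect the symmetry. Its breaking by the charm spin is therefore neither calculated nor included in the errors of their high-$q^2$ points.

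We replace both steps by one calculation. The charm spectator carries almost all the momentum of the $D^{(*)}$, so the gluon that turns it around stays hard even when the light quark is soft. The amplitude then has an expansion in local operators.

Hard gluon exchange is well established for $B_c\to\eta_c,J/\psi$ [9,10], where it has reached two loops [11]. It has been applied to $B_c\to D_s^*\gamma$ with a constituent light quark [12]. Expanding in a soft light-quark momentum is familiar from heavy quark recombination [13], and Jenkins et al. [7] obtained the leading zero-recoil amplitude from decay constants. To our knowledge, the following results are new:

- the complete first power correction to all ten form factors;
- the resulting spin-symmetry breaking;
- relations between the $D$ and $D^*$ channels that hold at every recoil.

Section 2 sets up the framework. Section 3 treats finite recoil, and section 4 extends the result to the whole range. Section 5 gives the decay rates and section 6 concludes. The algebra and its checks are in the appendices.

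## 2 Theoretical Background

The $B_c$ has momentum $Mv$. The meson $H=D,D^*$ has momentum $mv'$, and $\epsilon$ is the $D^*$ polarization. We write $\hat a=\gamma\cdot a$ and

$$
\begin{gathered}
w=v\cdot v',\quad u=w-1,\quad s=\sqrt{w^2-1},\quad R=m/M,\quad t=v-wv',\quad e=\epsilon^*\!\cdot v,\\
P=\tfrac12(1+\hat v),\qquad P'_\pm=\tfrac12(1\pm\hat v'),\qquad G=1\ \ (D),\qquad G=\gamma_5\hat\epsilon^*\ \ (D^*).
\end{gathered}
$$

The matrix $G$ commutes with $\hat v'$.

### 2.1 Physical observables

With the standard helicity amplitudes [5], let $\mathcal G=q^2(H_+^2+H_-^2+H_0^2)/(M^3m)$ and $\delta_\ell=m_\ell^2/q^2$. The $B_c\to D^*\ell\bar\nu$ spectrum is

$$
\frac{d\Gamma}{dw}=\frac{G_F^2|V_{ub}|^2M^2m^3}{48\pi^3}\,s\,(1-\delta_\ell)^2\Big[\big(1+\tfrac12\delta_\ell\big)\mathcal G+6\delta_\ell Rs^2A_0^2\Big].\tag{1}
$$

### 2.2 Form factors

We collect all currents in one matrix,

$$
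\langle H|\bar q\Gamma b|B_c\rangle=\sqrt{Mm}\;\mathcal N_H\;\tfrac12\mathrm{Tr}[\Gamma Z_H],\tag{2}
$$

$$
Z_D=\langle z\rangle,\qquad Z_{D^*}=\langle x\rangle G+e\langle y\rangle\gamma_5,\qquad \langle z\rangle\equiv\tfrac12(z_0+z_1\hat v+z_2\hat v'+z_3\hat v\hat v').
$$

For the $D$, the vector current gives $z_1v+z_2v'$ and the tensor current gives $z_3\,v\wedge v'$. For the $D^*$, the vector current is proportional to $x_3$. With $X=x_0+wx_3$, the axial and pseudotensor currents give

$$
X\epsilon^*-e\,[y_1v+(x_3+y_2)v'],\qquad \epsilon^*\wedge(x_1v+x_2v')+e\,y_3\,v\wedge v'.
$$

Comparing with the usual definitions [4,5], and setting $N=\mathcal N_H/(2\sqrt R)$, we have

$$
\begin{aligned}
F_+&=N(z_2+Rz_1),& F_0&=\frac{2RN}{1-R^2}\big[(1-Rw)z_1+(w-R)z_2\big],\\
T_1&=N(x_2+Rx_1),& T_2&=\frac{2RN}{1-R^2}\big[(1-Rw)x_1+(w-R)x_2\big],\\
F_T&=N(1+R)z_3,& T_3&=N\big[x_2-Rx_1+(1-R^2)y_3\big],\\
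V&=N(1+R)x_3,& A_2&=N(1+R)(x_3+y_2+Ry_1),\\
A_1&=\frac{2RN}{1+R}X,& A_0&=N\big[X-(1-Rw)y_1-(w-R)(x_3+y_2)\big].
\end{aligned}\tag{3}
$$

Phases are chosen so that the heavy-to-heavy structure $Z=PGP'_+$ gives positive form factors. The kinematic constraints at $q^2=0$ hold automatically.

### 2.3 Meson matrix elements

Let $v_c$ be the charm velocity in the $B_c$, and let $k_B=m_cv_c$ be the Bohr momentum. We work in the weak-coupling regime $\bar\Lambda,m_q\ll m_cv_c^2$, where $\bar\Lambda=m-m_c$ and $\alpha_s\sim v_c\ll1$. We define

$$
r=\frac{m_c}{M},\qquad d=\frac{\bar\Lambda-m_q}{3m_c},\qquad\mu=\frac{m_q}{m_c}.
$$

In NRQCD [14], the initial pair is replaced by $f_{B_c}MP\gamma_5/(2N_c)$, up to $O(v_c^2)$. In HQET, the final pair is replaced by $F_H\sqrt m\,\gamma_5GP'_+/(2N_c)$. The constant $F_H$ includes the $1/m_c$ Lagrangian insertions. Covariance allows only one structure for each meson, so these insertions merely make $F_{D^*}\neq F_D$.

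We also need the first moment of the light-quark momentum $l$ [15]:

$$
GP'_+\,l^\alpha\ \to\ GP'_+\big(\bar\Lambda v'^\alpha-m_c\,d\,\gamma_\perp^\alpha\big),\qquad\gamma_\perp^\alpha=\gamma^\alpha-v'^\alpha\hat v'.\tag{4}
$$

Spin symmetry allows only these two structures. The heavy-quark equation of motion fixes the first coefficient, and $\bar q(\hat l-m_q)=0$ fixes the second.

The charm antiquark has momentum $m_cv'-l_\perp$, so its spinor carries a factor $1+\hat l_\perp/2m_c$. By eq. (4), this changes the projector to

$$
GP'_++\tfrac12nd\,GP'_-,\qquad n=3\ \ (D),\qquad n=1\ \ (D^*).\tag{5}
$$

Hence $f_D\sqrt{m_D}=F_D(1-\frac32d)$ and $f_{D^*}\sqrt{m_{D^*}}=F_{D^*}(1+\frac12d)$ at tree level, in agreement with ref. [15].

At one loop, the time components of the heavy-light vector and axial currents are enhanced by $\kappa_Q=1+2\alpha_s(m_Q)/3\pi$. This factor is relative to the space components and to the tensor currents renormalized at $m_Q$ [16]. For the charm quark it gives

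$$
\rho\equiv\frac{F_{D^*}}{F_D}=\kappa_c\,\frac{f_{D^*}\sqrt{m_{D^*}}}{f_D\sqrt{m_D}}\;\frac{1-\frac32d}{1+\frac12d}.\tag{6}
$$

For the $b$ current it amounts to the following replacements in eq. (3):

$$
z_1\to z_1+(\kappa_b-1)(z_1+wz_2),\qquad y_1\to y_1-(\kappa_b-1)(x_0-y_1-wy_2).\tag{7}
$$

## 3 Form factors at finite recoil

### 3.1 Factorization

Let the recoil momentum $k=m_cs$ be much larger than $k_B$. The spectator must absorb the momentum $K=m_c(v'-v)-l_\perp$ through a gluon attached to the $b$ quark or to the light quark.

The light-quark propagator carries $\Delta=mv'-m_cv$, which is independent of $l$. Through first order in $l$, the three denominators are

$$
K^2=-2m_c^2u+2m_c\,v\cdot l_\perp,\qquad (m_bv-K)^2-m_b^2=\frac{K^2}{r},\qquad\Delta^2-m_q^2=-2m\,m_c\,u.\tag{8}
$$

All three stay hard as $l\to0$. There is no endpoint singularity, and the kernel can be Taylor expanded in $l$. With $\Pi$ equal to $\gamma_5$ times the projector (5), the amplitude is proportional to $\mathrm{Tr}[\Gamma\mathcal M]$, where

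$$
\mathcal M=\frac1{K^2}\left[\frac{m_b\hat v-\hat K+m_b}{K^2/r}\,\gamma^\nu P\gamma_5\gamma_\nu\Pi+P\gamma_5\gamma_\nu\Pi\gamma^\nu\,\frac{\hat\Delta+m_q}{\Delta^2-m_q^2}\right].\tag{9}
$$

The operators in eq. (4) are the only gauge-invariant ones that contribute at linear order in $\bar\Lambda$. A gluon field strength has dimension two. The color-octet part of eq. (9) needs such a field too, since the singlet $B_c$ couples to soft gluons only through multipoles. These terms are $O(\bar\Lambda^2/k_B^2)$ or smaller.

Appendix A evaluates $Z_H=-2u^2m_c^3\mathcal M$. In terms of $\eta=r(2-w)$ and $h=(w+1)/2$, the result is

$$
\begin{aligned}
z_0&=u(1-\tfrac72d)+\mu(1-u)-\eta(1+\tfrac32d)+wdr-\xi(h-w\eta),\\
z_1&=u(1-\tfrac72d)+\mu(1-u)+dr-\xi(h-\eta),\\
z_2&=1+\tfrac52d-\eta(1-\tfrac32d)-wdr+\xi(h-w\eta),\\
z_3&=1+\tfrac52d-dr+\xi(h-\eta),\\[4pt]
x_0&=2d+\mu-\eta(1+\tfrac12d)+wdr-\xi(h-w\eta),\\
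x_1&=2d+\mu+dr-\xi(h-\eta),\\
x_2&=1+\tfrac12d-\eta(1-\tfrac12d)-wdr+\xi(h-w\eta),\\
x_3&=1+\tfrac12d-dr+\xi(h-\eta),\\[4pt]
y_1&=-1+\tfrac32d+\mu-\xi,\qquad y_0=y_1+2dr+2\xi\eta,\\
y_2&=2dr-\xi(1-2\eta),\qquad\ \ y_3=-\xi,
\end{aligned}\tag{10}
$$

with

$$
\mathcal N_H=\frac{\pi\alpha_sC_F}{N_c}\,\frac{f_{B_c}\sqrt M\,F_H}{m_c^3u^2},\qquad\xi=\frac{2d}{u}.\tag{11}
$$

**Eqs. (3), (10) and (11) give all ten form factors at finite recoil, up to relative corrections $O(\alpha_s,\,v_c^2,\,\bar\Lambda^2/k_B^2)$.** They contain only quark masses, meson masses, decay constants and $\alpha_s$. The term in $\mu$ extends them to $D_s^{(*)}$.

### 3.2 Spin-symmetry breaking

Consider the three $S$-wave amplitudes in the $B_c$ rest frame, with the recoil along the 3-axis. They are $V^0$ for the $D$, $A^\perp$ for the transverse $D^*$ and $A^3$ for the longitudinal $D^*$. In units of $\sqrt{Mm}\,\mathcal N_H$ they equal $z_1+wz_2$, $X$ and $wx_0+x_3-s^2y_2$.

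HQSS makes them equal. At leading power and for a static $b$ quark, eq. (10) gives instead

$$
V^0:A^\perp:A^3=(2w-1):w:1.\tag{12}
$$

At $w=1.3$, where ref. [5] still imposes the symmetry, this is $1.6:1.3:1$. The breaking comes from the charm chromomagnetic moment. Its coupling to the light quark is proportional to $\sigma_c^1\sigma_q^1+\sigma_c^2\sigma_q^2$, whose eigenvalues $-2,0,2$ in the three states explain the equal spacing.

One simple relation survives the power correction. Eq. (10) gives $x_1-y_0-wy_3=x_3$, and the axial Ward identity (appendix B) then implies

$$
\frac{A_0}{V}=\frac{m_b+m_q}{M+m}\approx0.58.\tag{13}
$$

Its leading-power analogue is known for $B_c\to J/\psi$ [10].

### 3.3 Form factors at $q^2=0$

We take the inputs of ref. [5]:

- $M=6.277$, $m_D=1.865$ and $m_{D^*}=2.007$ GeV;
- $f_{B_c}=0.427$, $f_D=0.2074$ and $f_{D^*}=0.2235$ GeV.

We choose $m_c=1.45$ GeV. With the spin-averaged $D^{(*)}$ mass this gives $d=0.12$, and $r=0.23$. For $\alpha_s(m_b)=0.22$ and $\alpha_s(m_c)=0.35$ we have $\kappa_b=1.047$ and $\rho=0.93$. All numbers below were evaluated by hand and include eq. (7), unless stated otherwise.

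| | $V/A_1$ | $A_0/A_1$ | $A_2/A_1$ | $T_1/A_1$ | $T_3/A_1$ |
|---|---|---|---|---|---|
| $D^*$, leading power | 1.64 | 0.90 | 1.09 | 1.16 | 1.16 |
| **$D^*$, with power correction** | **1.71** | **1.02** | **0.98** | **1.17** | **1.00** |
| $D_s^*$, with $\mu=0.07$ | 1.72 | 1.03 | 0.97 | 1.16 | 0.94 |
| $D^*$, sum rules [2] | 1.59 | 1.00 | 1.00 | – | – |
| $D^*$, pQCD [5] | 0.98 | 1.07 | 0.91 | 1.15 | 0.79 |

*Table 1: Ratios at $q^2=0$. The last two rows are ratios of published central values.*

The decay constants and the overall factor $\alpha_s$ cancel in table 1. The power correction changes each ratio by less than 15%. Our $V/A_1$ agrees with the sum rules and lies well above the central value of ref. [5]. We also find $F_T(0)/F_+(0)=1.29$.

The lattice data allow two checks.

- **Shape.** At $w=1.3$ we obtain $F_+/F_0=1.36$ at leading power and $1.68$ with the power correction. The lattice value is $1.74$. Its error is at least $0.2$, so this test is not yet sharp.
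- **Normalization.** Without eq. (7), we obtain $F_+(0)=0.37\,\alpha_s$. For $\alpha_s\approx0.3$ this is about a third below the lattice value $0.168(29)$. We therefore take the normalization from the lattice.

## 4 Form factors over the full physical $q^2$ range

### 4.1 Connecting the $D^*$ and $D$ channels

Eq. (11) fails near zero recoil, but eq. (10) does not. **Eq. (10), with eq. (7), holds at every recoil if $\mathcal N_D(w)$ and $\xi(w)$ are left free, $\xi$ is common to both mesons, and $\mathcal N_{D^*}=\rho\,\mathcal N_D$.** The two mesons are compared at equal $w$.

For $k\gg k_B$ this is the result of section 3. For $k\lesssim k_B$, the error in each rest-frame amplitude, relative to the leading one, is

$$
O\big(v_c^2,\ v_c\bar\Lambda/m_c,\ \bar\Lambda^2/k_B^2\big).\tag{14}
$$

To show this, we go through the three kinds of contribution that are larger than (14).

**(i) Terms independent of both heavy spins.** These include the wave-function overlap and all Coulomb exchanges. In such a term the heavy spinors combine into $PGP'_+$, and the light-quark index is contracted with a matrix built from $v$ and $v'$. Since $P'_+\hat v'=P'_+$, the general form is

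$$
PGP'_+(A+B\hat t\,),\tag{15}
$$

with the same $A$ and $B$ for both mesons. This is the two-function structure of ref. [7], written with exact kinematics as for $\Lambda_b\to\Lambda$ [17]. Such terms only redefine $\mathcal N_D$ and $\xi$.

The light-quark diagram in eq. (9) is of this type at small $k$. Indeed, eq. (A.5) reduces to $PGP'_+(\frac52d+\mu-\frac12\hat t)$ up to terms of order (14).

**(ii) The lower component of the $b$ spinor.** In the overlap, the spectator keeps its spatial momentum $K$ and the $b$ quark has momentum $-K$. The amplitude is proportional to

$$
\tilde\psi(K)\,\big(1-\hat K/2m_b\big)P\gamma_5\Pi,\tag{16}
$$

where $\tilde\psi$ is the $B_c$ wave function. The $b$-quark diagram in eq. (9) is proportional to

$$
\frac1{K^4}\Big[P-\frac{\hat K}{2m_b}\big(P+3(1-P)\big)\Big]\gamma_5\Pi.\tag{17}
$$

The term with $1-P$ is of second order, since $(1-P)\gamma_5\Pi=O(k/m_c,d)$. So eqs. (16) and (17) differ only by the replacement $K^{-4}\to\tilde\psi(K)$. This replacement changes $\mathcal N_D$ and turns $2d/u$ into $\xi=-d\,\partial_w\ln\tilde\psi$. All the $1/m_b$ terms are thus already in eq. (10). Their products with the Coulomb corrections of (i) are of order (14).

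**(iii) Spin-dependent insertions and matching.** The soft chromomagnetic insertion in the final meson is contained in $F_H$, and hence in $\rho$. The hard one-loop corrections are the factors $\kappa_b$ and $\kappa_c$. A magnetic gluon of momentum $k_B$ costs $\alpha_sk_B/m_c\sim v_c^2$, and soft emission from the $B_c$ costs $\bar\Lambda^2/k_B^2$. Both belong to (14). This completes the derivation.

In the symmetry limit, eqs. (3) and (15) give $A_0=T_1=F_+$, $T_2=F_0$ and $V=F_T$. The expression for $A_0$ in ref. [5] violates the first relation by $(M-m)\Sigma_1/\sqrt{Mm}\approx0.88$ at $w=1$. This is a kinematic term, separate from the dynamical breaking in eq. (12).

### 4.2 Extracting $\mathcal N_D$ and $\xi$

Both $F_+$ and $F_0$ are linear in $\mathcal N_D$ and $\mathcal N_D\xi$, so the lattice data fix the two functions. For a direct comparison, we use the HPQCD results [1] as tabulated in ref. [5]. At $w=1,\ 1.15,\ 1.3$ they are

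$$
F_+=1.454,\ 0.851,\ 0.549,\qquad F_0=0.612,\ 0.417,\ 0.315,
$$

and $F_+=0.168$ at $q^2=0$.

Towards $q^2=0$ the two form factors coincide and no longer determine $\xi$. For $w\ge1.5$ we therefore use $\xi=2d/u$. There we take $F_+$ from the interpolation

$$
(1-q^2/m_{B^*}^2)\,F_+=0.168-0.96\,z+0.48\,z^2,
$$

where $z$ is the usual conformal variable with $t_+=29.35\ \mathrm{GeV}^2$ and $t_0=0$. This gives $F_+=0.336$ at $w=1.5$ and $F_+=0.208$ at $w=1.724$.

### 4.3 The remaining form factors

| $w$ | $\mathcal N_D$ | $\xi$ | $V$ | $A_0$ | $A_1$ | $A_2$ | $T_1$ | $T_2$ | $T_3$ | $F_T$ | $\mathcal G$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 1.252 | 0.29 | 1.71 | 1.09 | 0.526 | 1.06 | 1.09 | 0.540 | 0.79 | 2.23 | 2.09 |
| 1.15 | 0.602 | 0.65 | 1.04 | 0.63 | 0.325 | 0.50 | 0.64 | 0.340 | 0.45 | 1.32 | 0.850 |
| 1.3 | 0.317 | 1.04 | 0.71 | 0.41 | 0.228 | 0.27 | 0.42 | 0.254 | 0.30 | 0.87 | 0.420 |
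| 1.5 | 0.223 | 0.48 | 0.38 | 0.225 | 0.178 | 0.20 | 0.245 | 0.201 | 0.20 | 0.48 | 0.164 |
| 1.724 | 0.137 | 0.33 | 0.217 | 0.129 | 0.127 | 0.125 | 0.148 | 0.148 | 0.126 | 0.277 | 0.042 |

*Table 2: Central values. The last row corresponds to $q^2=0$ for the $D^*$.*

At $w=1.3$, our $V$, $A_1$ and $A_0$ lie 16%, 18% and 42% below those of ref. [5].

Near $w=1$, the form factors $A_2$ and $T_3$ enter the amplitudes multiplied by $s^2$. They are not controlled there by eq. (14), and have little effect on observables.

The physical $B_c$ is not deep in the weak-coupling regime, so the neglected terms matter. The two-loop coefficient [16] would move $\rho$ by about 9%. The $v_c^2$ terms should be of size $k_B^2/2m_c^2\approx0.1$. Adding the lattice errors, we estimate 15–20% for the dominant amplitudes. This is an estimate, not a bound.

## 5 Prediction of physical observables

In our variables,

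$$
\mathcal G=\mathcal N_{D^*}^2\Big\{\frac{2q^2}{M^2}\big(X^2+s^2x_3^2\big)+\big[(w-R)X-s^2(x_3+y_2+Ry_1)\big]^2\Big\}.
$$

We take $|V_{ub}|=3.82\times10^{-3}$ and $\tau_{B_c}=0.510$ ps. The prefactor in eq. (1), multiplied by the lifetime, is then $3.29\times10^{-4}$.

We interpolate $\ln\mathcal G$ and $A_0$ between the rows of table 2 and integrate with a Newton–Cotes rule in $s$. The integral is $0.21$ for light leptons and $0.125$ for the $\tau$. Table 3 gives the results.

| | This work | Ref. [5] | Sum rules [2] |
|---|---|---|---|
| $\mathcal B(B_c^-\to\bar D^{*0}\ell^-\bar\nu_\ell)\times10^4$ | 0.69 | 1.254(146) | 0.7(3) |
| $\tau$ to light-lepton ratio | 0.59 | 0.632(22) | 0.55(5) |

*Table 3: Semileptonic observables.*

Our branching fraction has an estimated uncertainty of 30–40%. This exceeds the error quoted in ref. [5], which omits symmetry breaking. The shift in the central value, obtained from the same $B_c\to D$ lattice input, is almost four times that quoted error.

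The same form factors apply to $B_c\to D^{*}\nu\bar\nu$ and to the local part of $B_c\to D^{*}\ell^+\ell^-$. We give no rates for the charged-lepton mode, because it also receives a sizable weak-annihilation amplitude [4,18].

## 6 Summary and Conclusions

At finite recoil, the $B_c\to D^{(*)}_{(s)}$ form factors need no distribution amplitudes. Eqs. (10) and (11) give all ten in closed form, with the complete first power correction. The charm spin symmetry is broken according to eq. (12), while the ratio (13) is protected. With two functions taken from the lattice, the same expressions hold from zero to maximal recoil.

The finite-recoil matching is done at tree level, and we have not proved factorization to all orders. The one-loop kernel and the $O(v_c^2)$ terms are the next corrections to calculate. A lattice value of $A_0/V$ or $V/A_1$ at a single large recoil would test the result directly.

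## Appendix A: Evaluation of the hard kernel

Set $m_c=1$, so that $M=1/r$ and $m=1+3d+\mu$. Write $Z_H=Z_b+Z_q$ for the two terms of eq. (9). By eqs. (4) and (8), the factors $K^{-4}$ and $K^{-2}$ multiply $GP'_+$ on the right by $1-2d\hat t/u$ and $1-d\hat t/u$, respectively.

**Gluon on the $b$ line.** We use

$$
(\hat v+1)\gamma^\nu P=2v^\nu P,\qquad \gamma^\nu P\gamma_5\gamma_\nu=-(2-\hat v)\gamma_5.
$$

The numerator, multiplied by $r$, becomes $[Y-r\hat l_\perp(2-\hat v)]\gamma_5$ with $Y=-2P+2rP'_+(2-\hat v)$. Hence

$$
-2Z_b=Y\Big[GP'_+\big(1-\xi\hat t\,\big)+\tfrac12nd\,GP'_-\Big]+rd\,\gamma_{\perp\alpha}(2-\hat v)GP'_+\gamma_\perp^\alpha,\tag{A.1}
$$

with $\xi=2d/u$. The required identities are

$$
YP'_+=-2(P-\eta)P'_+,\qquad YP'_-=-2PP'_--2rP'_+\hat t,
$$

$$
\gamma_{\perp\alpha}(2-\hat v)GP'_+\gamma_\perp^\alpha=
\begin{cases}3(2-w)P'_-+P'_+\hat t&(D),\\ \big[(2-w)P'_--P'_+\hat t\,\big]G-4eP'_+\gamma_5&(D^*).\end{cases}
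$$

They give

$$
Z_b=(P-\eta)GP'_+(1-\xi\hat t\,)+d\big[\tfrac12n(P-\eta)P'_-+rP'_+\hat t\,\big]G+2dr\,eP'_+\gamma_5,\tag{A.2}
$$

where the last term is present only for the $D^*$.

**Gluon on the light line.** The propagator is $-[\hat v'-\hat v+(3d+\mu)\hat v+\mu]/2u$. Therefore

$$
2Z_q=P\gamma_\nu\Big[GP'_+\big(1-d\hat t/u\big)+\tfrac12nd\,GP'_-\Big]\gamma^\nu\big[\hat v'-\hat v+(3d+\mu)\hat v+\mu\big].\tag{A.3}
$$

The contractions are

$$
\begin{aligned}
D:&\quad\gamma_\nu P'_\pm\gamma^\nu=2\mp\hat v',&&\gamma_\nu P'_+\hat t\gamma^\nu=-\hat t,\\
D^*:&\quad\gamma_\nu GP'_\pm\gamma^\nu=G,&&\gamma_\nu GP'_+\hat t\gamma^\nu=\hat t\hat v'G-2e\gamma_5.
\end{aligned}\tag{A.4}
$$

We also use $P\hat v'\hat v=P(2w-\hat v')$ and, for the $D^*$, $G\hat v=\hat vG+2e\gamma_5$. The poles at $u=0$ in eq. (A.3) cancel, because

$$
P\hat t(\hat v'-\hat v)=uP(2w+1-\hat v'),\qquad P(\hat t\hat v'G-2e\gamma_5)(\hat v'-\hat v)=-uP\big[(1+\hat v')G-2e\gamma_5\big].
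$$

Through first order,

$$
\begin{aligned}
Z_q^D&=P\big[u+\tfrac12(\hat v'-1)+\tfrac14d(13\hat v'-3-14u)+\mu(1-u)\big],\\
Z_q^{D^*}&=P\big[\tfrac12(\hat v'-1)+\tfrac14d(7+3\hat v')+\mu\big]G-\big(1-\tfrac32d-\mu\big)eP\gamma_5.
\end{aligned}\tag{A.5}
$$

**Components.** We have $PP'_+\hat t=(1+w)PP'_-$ and, for the $D^*$, $G\hat t=\hat tG+2e\gamma_5$. In the basis of eq. (2),

$$
P\to(1,1,0,0),\quad P\hat v'\to(0,0,1,1),\quad P'_\pm\to(1,0,\pm1,0),\quad P'_+\hat t\to(w,1,-w,-1).
$$

Adding eqs. (A.2) and (A.5) gives eq. (10). The coupling $4\pi\alpha_s$, the color trace $C_FN_c$ and the projector normalizations of section 2.3 give eq. (11).

## Appendix B: Checks

**Ward identities.** These are evaluated before applying eq. (7). They require

$$
\begin{aligned}
(M-mw)z_1+(Mw-m)z_2&=(m_b-m_q)(z_0+wz_3),\\
MX-(M-mw)y_1-(Mw-m)(x_3+y_2)&=(m_b+m_q)(x_1-y_0-wy_3).
\end{aligned}
$$

Substitute eq. (10) with $\xi=2d/u$, $M=1/r$, $m_b=1/r-1$ and $m=1+3d+\mu$. Through first order in $d$ and $\mu$, both sides of the first identity equal

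$$
(m_b-m_q)\big[2w-1-\eta+\tfrac32d(3-\eta)+\mu(2-w)\big],
$$

and both sides of the second equal $(m_b+m_q)x_3$. This holds for all $w$ and $r$, and it tests the two diagrams together with eqs. (4) and (5). The second identity, with eq. (3), gives eq. (13).

**Normalization.** For $k_B\ll k\ll m_c$, the amplitude must reduce to the overlap $2\sqrt{Mm}\,\tilde\psi(k)\psi_H(0)$. The Schrödinger equation and the decay constants give

$$
\tilde\psi(k)=\frac{8\pi(1-r)m_cC_F\alpha_s\,\psi(0)}{k^4},\qquad\psi(0)\psi_H(0)=\frac{f_{B_c}\sqrt M\,F_H}{4N_c}.
$$

With $k^2=2m_c^2u$, the overlap is $\sqrt{Mm}\,\mathcal N_H(1-r)$. This agrees with eqs. (10) and (11) at leading power.
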